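# The least order of a positive integral representation of a generalized hypergeometric function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karp and López proved that, for arbitrary real parameters, a Taylor remainder of sufficiently high order of ${}_pF_p$ or ${}_{p+1}F_p$ is an integral transform of a nonnegative Meijer density. We determine the least such order up to an additive error $O(\log^3)$ in the size of the parameters, uniformly in $p$, and prove that the exponent $3$ is optimal. For fixed $p$ we give an elementary variational formula with error $O(\log)$. We also prove a new one-variable positivity test. It gives examples where the least order is $0$, while the best previous criterion requires an order growing linearly with the parameters.

## 1. Known and new results

Let $a,b\in\mathbb R^p$. We write $\Gamma(a)=\prod_j\Gamma(a_j)$ and read shifts and inequalities componentwise. Put
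$$\delta=\sum_j(b_j-a_j),\qquad \Delta=\sum_j|b_j-a_j|,\qquad D=\sum_j(|a_j|+|b_j|).$$
Call an integer $n\ge0$ *admissible* if $a+n>0$ and $\delta+n>0$. Set
$$a'=(a+n,1),\qquad b'=(b+n,n+1),\qquad G_n(t)=G^{p+1,0}_{p+1,p+1}\!\left(t\,\middle|\,\begin{matrix}b'-1\\ a'-1\end{matrix}\right).$$

### Previous results

The main representation theorem of Karp and López [7, §4.1 of the arXiv version] states that, for admissible $n$,
$$\frac{{}_pF_p(a;b;-z)}{\Gamma(b)}=\sum_{k<n}\frac{(a)_k(-z)^k}{\Gamma(b+k)k!}+\frac{(-z)^n}{\Gamma(a)}\int_0^1e^{-zt}G_n(t)\,dt,$$
$$\frac{{}_{p+1}F_p(\sigma,a;b;-z)}{\Gamma(b)}=\sum_{k<n}\frac{(\sigma)_k(a)_k(-z)^k}{\Gamma(b+k)k!}+\frac{(\sigma)_n(-z)^n}{\Gamma(a)}\int_0^1\frac{G_n(t)\,dt}{(1+zt)^{\sigma+n}},$$
and that $G_n\ge0$ on $(0,1)$ for some $n$. Their extension of Luke's inequalities rests on this positivity. We study
$$n_*=n_*(a,b)=\min\{n\text{ admissible}: G_n\ge0\text{ on }(0,1)\}.$$
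Nonnegativity persists for all $n\ge n_*$ (see §2).

To my knowledge, the best general bound so far is that $n_*\le n$ whenever $n$ is admissible and the *Müntz condition*
$$\sum_{j=1}^{p+1}\big(t^{a'_j}-t^{b'_j}\big)\ge0\qquad(0<t<1)\tag{M}$$
holds [6, 7, 8]. By Grinshpan and Ismail [4], this condition characterizes logarithmic complete monotonicity of the associated gamma ratio. It contains Alzer's supermajorization condition $b'\prec^W a'$ [1]. Kadankova, Simon and Wang [5] asked whether the Müntz condition is also necessary for positivity.

### New results

A holomorphic function $F$ is *ridge* on $\Re z>c$ if $|F(x+it)|\le F(x)$ for all $x>c$ and $t\in\mathbb R$. For admissible $n$, the Mellin transform formula [7, Appendix, Property 7] reads
$$W_n(z):=\frac{\Gamma(a+z)}{\Gamma(b+z)\,z(z-1)\cdots(z-n+1)}=\int_0^1t^{z-n}G_n(t)\,dt\qquad(\Re z>n).\tag{1}$$
Let $r=r(a,b)$ be the least admissible $n$ such that $W_n$ is ridge on $\Re z>n$. By (1), this property is necessary for $G_n\ge0$. Our main result is that it is almost sufficient.

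**Theorem 1.** For every $p$ and all $a,b\in\mathbb R^p$,
$$r\le n_*\le r+2+150\log^3\!\big(20(1+r+\Delta)\big).$$

For fixed $p$ the gamma functions can be removed and the error reduced. Let
$$h(x,t)=t\arctan\frac tx-\frac x2\log\Big(1+\frac{t^2}{x^2}\Big).$$
Let $\rho=\rho(a,b)$ be the least real $\nu\ge0$ such that $a+\nu\ge0$, $b+\nu\ge0$ and
$$\sum_{j=1}^p\big[h(s+a_j,t)-h(s+b_j,t)\big]+h(s-\nu,t)-h(s,t)\ge0\qquad(s>\nu,\ t>0).\tag{2}$$

**Theorem 2.** There is a constant $C_p$, depending only on $p$, such that
$$\rho-p\le n_*\le\rho+C_p\log(2+D).$$
In particular, $n_*(Na,Nb)=N\rho(a,b)+O(\log N)$ as $N\to\infty$.

The next test involves one variable and no large constants.

**Theorem 3.** Let $c,d\in[\frac12,\infty)^q$ satisfy
$$\sum_j\arctan\big((c_j-\tfrac12)\tau\big)\le\sum_j\arctan\big((d_j-\tfrac12)\tau\big)\qquad(\tau>0).\tag{3}$$
Then $z^{-2}\Gamma(c+z)/\Gamma(d+z)$ is the Laplace transform of a positive continuous function. In particular, if $(c,d)=(a',b')$ satisfies these hypotheses, then $n_*\le n+2$.

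**Corollary 4.** Let $N>0$, $a=(1,\,5N+3,\,5N+3)$ and $b=(N+3,\,N+3,\,22N+3)$. Then $n_*=0$, whereas (M) forces $n>N/6-2$.

Thus (M) is not necessary, and its error can be linear in the parameters. The error in Theorem 1, on the other hand, has the best possible order.

**Theorem 5.** There are a constant $c>0$ and a sequence of pairs $(a,b)$, with $p$ varying, for which $r=1$, $n_*\to\infty$ and $n_*\ge c\log^3(2+\Delta)$.

Section 7 treats the Bessel type functions ${}_{p-1}F_p$. The constant $150$ is not optimized, and I do not decide whether the logarithm in Theorem 2 is needed.

The passage from a ridge inequality to positivity through a saddle point is familiar from work of De Angelis, Bergweiler–Eremenko–Sokal and Michelen–Sahasrabudhe on high powers of a polynomial; see [10]. Lemma 7 adapts a reflection argument of Michelen and Sahasrabudhe [9], in the form given by Eremenko and Fryntov [3].

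## 2. Preliminaries

Let $\mathcal P$ be the class of functions that, on some right half-plane, are absolutely convergent Laplace transforms of a positive continuous function on $(0,\infty)$. This class is preserved by real translations of $z$, by multiplication by $1/(z-c)$ for real $c$, and by multiplication by
$$\frac{z-c}{z-d}=1+\frac{d-c}{z-d}\qquad(d\ge c).$$

By (1), $W_n$ is the Laplace transform of $e^{(n-1)y}G_n(e^{-y})$. So $W_n\in\mathcal P$ implies $G_n>0$. Since $W_{n+1}=W_n/(z-n)$, we also see that $G_n\ge0$ implies $G_{n+1}\ge0$.

We use the following hypothesis on a function $\Phi$, where $\Lambda\ge1$.

> **(H)** $\Phi$ is holomorphic on $\Re z>0$ and real on $(0,\infty)$. Moreover, $\Re\Phi(x+it)\le\Phi(x)$ and $|\Phi'(z)|\le\Lambda/\Re z$.

Put $\Phi_m(z)=\Phi(z)-m\log z$. Letting $t\to0$ in (H) gives $\Phi''(x)\ge0$, and Cauchy's estimate gives $\Phi''(x)\le4\Lambda/x^2$. Hence
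$$m\le x^2\Phi_m''(x)\le m+4\Lambda.\tag{4}$$
Since $\Phi$ is convex and $\Phi'(x)\to0$, it is nonincreasing on $(0,\infty)$. Therefore $e^\Phi$ is bounded on each half-plane $\Re z\ge x>0$. For $m\ge2$, Laplace inversion shows that $z^{-m}e^{\Phi(z)}$ is the Laplace transform of the continuous function
$$f(y)=\frac1\pi\,\Re\int_0^\infty e^{\Phi_m(x+it)+(x+it)y}\,dt,\tag{5}$$
where $x>0$ is arbitrary.

**Reduction to (H).** Suppose that $n$ is admissible and $W_n$ is ridge on $\Re z>n$. A real zero in this half-plane would make $W_n$ vanish on a vertical line. So there is none, and $b+n\ge0$. We may thus define
$$\Phi(z)=\log W_n(z+n+1)=\log\frac{\Gamma(z+1+a')}{\Gamma(z+1+b')}.\tag{6}$$
For $c\ge0$, the digamma function satisfies
$$|\psi'(z+1+c)|\le\sum_{k\ge1}(\Re z+k)^{-2}\le1/\Re z.$$
So (H) holds with $\Lambda=1+n+\Delta$. Since $W_{n+m+1}=W_n/\prod_{k=0}^m(z-n-k)$, the closure properties of $\mathcal P$ give, for integers $m\ge2$,
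$$z^{-m}e^{\Phi(z)}\in\mathcal P\quad\Longrightarrow\quad n_*\le n+m+1.\tag{7}$$

## 3. Proof of Theorem 1

**Lemma 6.** Assume (H). Let $L\ge1$ and $m\ge100L^2\log(20L\Lambda)$. Suppose that for every $x>0$, with $\kappa=\Phi_m''(x)$,
$$\Big|\Phi_m(x+it)-\Phi_m(x)-it\Phi_m'(x)+\frac{\kappa t^2}2\Big|\le\frac{L\kappa t^3}{x}\qquad\Big(0\le t\le\frac x{4L}\Big).\tag{8}$$
Then $z^{-m}e^{\Phi(z)}\in\mathcal P$.

*Proof.* Fix $y>0$. As $\Phi_m'$ increases from $-\infty$ to $0$, we can choose $x$ with $\Phi_m'(x)=-y$. Put
$$E(t)=\Phi_m(x+it)-\Phi_m(x)+ity,\qquad t_0=\frac{x}{4L},\qquad \mu=\frac m{L^2}>299.$$
By (5), it suffices to show that $\Re\int_0^\infty e^{E(t)}dt>0$.

By (4), $x\sqrt\kappa\ge16L$. Hence $t_0\sqrt\kappa\ge4$, and so $\int_0^{t_0}e^{-\kappa t^2/2}dt>\kappa^{-1/2}$. On $[0,t_0]$ the right side of (8) is at most $\kappa t^2/4$. Using $|e^w-1|\le|w|e^{|w|}$, we get
$$\int_0^{t_0}\big|e^{E(t)}-e^{-\kappa t^2/2}\big|\,dt\le\frac{L\kappa}x\int_0^\infty t^3e^{-\kappa t^2/4}dt=\frac{8L}{\kappa x}\le\frac1{2\sqrt\kappa}.$$
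Therefore
$$\Re\int_0^{t_0}e^{E(t)}dt>\frac1{2\sqrt\kappa}\ge\frac{x}{2\sqrt{m+4\Lambda}}.$$

By (H), $|e^{E(t)}|\le(1+t^2/x^2)^{-m/2}$. Since $\log(1+\frac1{16L^2})\ge\frac1{17L^2}$ and $m\ge70$,
$$\int_{t_0}^\infty|e^{E(t)}|\,dt\le\frac{\pi x}2\Big(1+\frac1{16L^2}\Big)^{-(m-2)/2}\le\frac{\pi x}2e^{-\mu/35}.$$

It remains to check that $\pi^2(m+4\Lambda)<e^{2\mu/35}$. We have $m+4\Lambda\le(\mu+4)L^2\Lambda$. Here $\pi^2(\mu+4)<e^{\mu/35}$ because $\mu>299$, and $L^2\Lambda\le e^{\mu/35}$ by the hypothesis on $m$. ∎

**Lemma 7.** Under (H), for $0<\tau<x$,
$$\Im\Phi'(x+i\tau)\ge-\frac{8\Lambda}\tau e^{-\pi x/(2\tau)}.$$

*Proof.* On the half-strip $s\ge\tau$, $0\le t\le\tau$, consider the harmonic function
$$w(s,t)=\Re\Phi(s+it)-\Re\Phi\big(s+i(2\tau-t)\big)+2\Lambda e^{-\pi(s-\tau)/(2\tau)}\cos\frac{\pi t}{2\tau}.$$
It vanishes for $t=\tau$, and it is nonnegative for $t=0$ by (H). The first two terms together have modulus at most $2\Lambda(\tau-t)/s$. So $w\to0$ as $s\to\infty$. Also $w\ge0$ for $s=\tau$, because $\cos\frac{\pi t}{2\tau}\ge1-\frac t\tau$.

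By the maximum principle $w\ge0$ throughout, and hence $\partial_tw(x,\tau)\le0$. This says that
$$2\,\Im\Phi'(x+i\tau)\ge-\frac{\pi\Lambda}{\tau}e^{\pi/2}e^{-\pi x/(2\tau)}.$$
Finally, $\pi e^{\pi/2}<16$. ∎

**Proposition 8.** Under (H), $z^{-m}e^{\Phi(z)}\in\mathcal P$ for every $m\ge150\log^3(20\Lambda)$.

*Proof.* Let $L=\log(20\Lambda)>2$. Then $100L^2\log(20L\Lambda)=100L^2(L+\log L)\le m$, so we need only verify (8).

Fix $x>0$ and let $R=x/L$. If $z=s+i\tau$ satisfies $|z-x|<R$ and $\tau>0$, then $q:=|z|/\tau>L$. Thus $s>\tau$ and $\pi s/(2\tau)=\frac\pi2\sqrt{q^2-1}\ge q$. By Lemma 7, and because $q^2e^{-q}$ decreases for $q\ge2$,
$$q^2\tau\,\Im\Phi_m'(z)\ge m-8\Lambda q^2e^{-q}\ge m-8\Lambda L^2e^{-L}>0.$$
So the function
$$g(\zeta)=\frac{\Phi_m'(x+R\zeta)-\Phi_m'(x)}{\kappa R}=\zeta+\sum_{k\ge2}c_k\zeta^k$$
has real coefficients and positive imaginary part in the upper half of the unit disc. For such *typically real* functions, Rogosinski's theorem gives $|c_k|\le k$ [2, Ch. 2]. With $\theta=t/R\le\frac14$, the left side of (8) is therefore at most
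$$\kappa R^2\sum_{k\ge2}\frac{k\,\theta^{k+1}}{k+1}\le\kappa R^2\theta^3\Big(\frac23+\frac\theta{1-\theta}\Big)\le\frac{L\kappa t^3}x.\qquad∎$$

By (1), $r\le n_*$. The upper bound in Theorem 1 follows from Proposition 8 and (7), applied to (6) with $n=r$. ∎

## 4. Proof of Theorem 2

### Comparison of $r$ and $\rho$

Let $\omega(x,t)=\frac12\log(1+t^2/x^2)$, which decreases in $x>0$. We suppress $t$ from the notation. Differentiation in $x$ and the product formula for $\Gamma$ give, respectively,
$$h(x)=\int_0^\infty\omega(x+u)\,du,\qquad \ell(x):=\log\frac{\Gamma(x)}{|\Gamma(x+it)|}=\sum_{k\ge0}\omega(x+k).$$
Consequently
$$0\le\ell(x)-h(x)\le\omega(x),\qquad h(s-\nu)-h(s)=\int_0^\nu\omega(s-u)\,du.\tag{9}$$

For $\nu=2D$, the sum over $j$ in (2) has modulus at most $D\,\omega(s-D)$, so (2) holds. Thus $\rho\le2D$, and the minimum defining $\rho$ is attained by continuity. Dividing (2) by $\log t$ and letting $t\to\infty$ gives $\delta+\rho\ge0$. Since $h$ is homogeneous of degree one, $\rho(Na,Nb)=N\rho(a,b)$.

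If $n$ is admissible and $b+n\ge0$, the ridge property of $W_n$ reads
$$\sum_j\big[\ell(s+a_j)-\ell(s+b_j)\big]+\sum_{k=0}^{n-1}\omega(s-k)\ge0\qquad(s>n).\tag{10}$$
For $s>r+p$ we have
$$\int_0^{r+p}\omega(s-u)\,du\ge\sum_{k=0}^{r-1}\omega(s-k)+\sum_{j=1}^p\omega(s+a_j).$$
Hence (9) and (10) with $n=r$ give (2) with $\nu=r+p$. This proves $\rho-p\le r\le n_*$.

From now on let $n=\lceil\rho\rceil+p+1$, which is admissible. For $s>n$,
$$\sum_{k=1}^{n-1}\omega(s-k)\ge\int_0^\rho\omega(s-u)\,du+\sum_{j=1}^p\omega(s+b_j).$$
So (2) and (9) give (10), and $W_n$ is ridge.

### The upper bound

**Lemma 9.** Let $\Psi$ be holomorphic on $\Re z>0$ and real on $(0,\infty)$, with $\Re\Psi(x+it)\le\Psi(x)$. Suppose that $\Psi''$ is a real linear combination of $k$ functions $1/(z+c_j)$, where $c_j\ge0$. Then
$$|\Psi'''(z)|\le C_k\Psi''(x)/x\qquad(|z-x|\le x/2),$$
with $C_k$ depending only on $k$.

*Proof.* The function $g(\zeta)=\Psi(x+x\zeta)-\Psi(x)-x\zeta\Psi'(x)$ satisfies $g(0)=g'(0)=0$ and
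$$g''(\zeta)=\frac{P(\zeta)}{\prod_{j=1}^k(1+\lambda_j\zeta)},\qquad \Re g(\zeta)\le g(\Re\zeta)\quad(|\zeta|\le\tfrac12),$$
where $\lambda_j\in[0,1]$ and $P$ is a real polynomial of degree less than $k$. The pairs $(P,\lambda)$ satisfying these conditions with $\|P\|=1$ form a compact set, on which $\max_{|\zeta|\le1/2}|g'''|$ is bounded. It therefore suffices to show that $P(0)>0$ on this set.

The inequality for $g$ gives $P(0)\ge0$. If $P(0)=0$, then $g=c\zeta^j+\cdots$ with $j\ge3$ and real $c\ne0$. Hence $c\cos j\theta\le c\cos^j\theta$ for all $\theta$. This fails at $\theta=2\pi/j$ if $c>0$, and at $\theta=\pi/j$ if $c<0$. ∎

With $w=z+n+1$ and $\xi(w)=w\log w$, put
$$\Psi(z)=\sum_j\big[\xi(w+a_j)-\xi(w+b_j)\big]+\xi(w-\rho)-\xi(w).$$
Since $\xi(x)-\Re\xi(x+it)=h(x,t)$, inequality (2) shows that Lemma 9 applies with $k=2p+2$.

Let $\Phi$ be as in (6). Then $\Phi''-\Psi''$ is a sum of $2p+2$ terms $\pm[\psi'(z+c)-1/(z+c')]$, with $c,c'\ge1$ and $|c-c'|\le p+1$. From the identity
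$$\psi'(v)-\frac1v=\sum_{k\ge0}\frac1{(v+k)^2(v+k+1)}$$
we obtain $|\Phi''-\Psi''|\le C_p(\Re z)^{-2}$. Cauchy's estimate then gives $|\Phi'''-\Psi'''|\le C_p(\Re z)^{-3}$. (The constant $C_p$ may change from line to line.) Thus, for $m\ge1$ and $|t|\le x/2$,
$$|\Phi_m'''(x+it)|\le C_p\frac{\Phi''(x)}x+\frac{C_p+2m}{x^3}\le C_p'\,\frac{\Phi_m''(x)}x.$$
So (8) holds with an $L$ depending only on $p$. Now apply Lemma 6 and (7), noting that $\Lambda=1+n+\Delta\le3D+p+3$. ∎

## 5. Proofs of Theorem 3 and Corollary 4

Let $\Phi(z)=\log\big(\Gamma(c+z)/\Gamma(d+z)\big)$. It is holomorphic on $\Re z>-\frac12$, and $\Phi'(z)=O(1/(1+|z|))$ on $\Re z\ge0$.

**Step 1: $\Im\Phi'\ge0$ in the closed first quadrant.** The function
$$V(z)=\sum_j\big[\arg(z+c_j-\tfrac12)-\arg(z+d_j-\tfrac12)\big]$$
is bounded and harmonic in the quadrant. It vanishes on the positive real axis, and it is nonnegative on the positive imaginary axis by (3). Hence $V\ge0$ in the quadrant.

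The kernel $k(v)=\frac\pi2\operatorname{sech}^2\pi v$ has Fourier transform $y/(2\sinh\frac y2)$. By Fubini's theorem and Frullani's integral, for $\Re w,\Re w'>0$,
$$\psi(w+\tfrac12)-\psi(w'+\tfrac12)=\int_0^\infty\frac{e^{-w'y}-e^{-wy}}{2\sinh(y/2)}dy=\int_{\mathbb R}k(v)\big[\log(w+iv)-\log(w'+iv)\big]dv.$$
Since $V(\bar z)=-V(z)$ and $k(v)$ decreases in $|v|$, it follows that
$$\Im\Phi'(x+it)=\int_0^\infty V(x+iv)\,[k(v-t)-k(v+t)]\,dv\ge0\qquad(x,t>0).$$
Continuity covers the boundary. In particular $\Re\Phi(x+it)$ is nonincreasing in $t\ge0$, and (H) holds for some $\Lambda$.

**Step 2: steepest descent.** Fix $y>0$. Put $S(z)=\Phi(z)-2\log z+yz$ and $\theta(x,t)=\Im S(x+it)$. For $t>0$ and $x\ge0$ we have $\partial_x\theta=\Im S'>0$, and $\theta(x,t)\to yt$ as $x\to\infty$. Also $\theta(0,t)$ tends to $-\pi$ as $t\downarrow0$ and to $+\infty$ as $t\to\infty$. Let $T$ be its first zero.

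For $0<t<T$ there is a unique $X(t)>0$ with $\theta(X(t),t)=0$. By the implicit function theorem, $X$ extends smoothly to $[0,T]$, with $X(T)=0$. At $t=0$ we apply that theorem to $\theta/t$, which there equals $S'(x)$ and has a simple zero $X(0)>0$.

On the curve $z(t)=X(t)+it$ the function $S$ is real, and
$$\frac d{dt}S(z(t))=-\frac{|S'|^2}{\Im S'}<0\qquad(0<t<T).$$
As $e^S=O(|z|^{-2})$ in the strip $0\le\Re z\le\max X$, we may deform the contour in (5), with $m=2$, to this curve followed by $[iT,i\infty)$. This gives
$$\pi f(y)=\int_0^Te^{S(z(t))}dt+\Re\int_T^\infty e^{S(it)}dt.$$
The first integral exceeds $Te^{S(iT)}$. By Step 1, $|e^{S(it)}|\le e^{S(iT)}T^2/t^2$ for $t\ge T$, so the second has modulus at most $Te^{S(iT)}$. Hence $f(y)>0$.

For the last assertion of Theorem 3, letting $\tau\to0$ in (3) gives $\delta+n\ge0$, so $n+2$ is admissible. Moreover,
$$W_{n+2}(z+n)=\frac{z}{z-1}\cdot\frac{\Gamma(a'+z)}{z^2\,\Gamma(b'+z)}\in\mathcal P.\qquad∎$$

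**Proof of Corollary 4.** Take $c=\frac12+N(0,5,5)$ and $d=\frac12+N(1,1,22)$. After rescaling $\tau$, (3) becomes $2\vartheta\le\arctan22\tau$, where $\vartheta=\arctan5\tau-\arctan\tau$. Here $\tan\vartheta=4\tau/(1+5\tau^2)<1$, and
$$22\tau-\tan2\vartheta=\frac{\tau\,(14-172\tau^2+550\tau^4)}{1-6\tau^2+25\tau^4}>0,$$
because both quadratics in $\tau^2$ have negative discriminant. By Theorem 3,
$$W_0(z-\tfrac52)=\frac{\Gamma(c+z)}{(z-\frac12)(z-\frac32)\,\Gamma(d+z)}\in\mathcal P.$$
Since $0$ is admissible, $n_*=0$.

Condition (M) reads $t^{n+2}(2t^N-2t^{5N}+t^{22N})\le1$. At $t^N=\frac23$ it gives $(\frac32)^{(n+2)/N}>\frac{260}{243}>(\frac32)^{1/6}$. ∎

## 6. Proof of Theorem 5

We construct a ridge function whose modulus, on one vertical line, has a second peak as high as the central one but much wider. This is impossible for the transform of a positive measure. Write $\mathcal L\phi(w)=\int_0^\infty e^{-wy}\phi(y)\,dy$.

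### Step 1: two building blocks

We construct real $\alpha,\beta\in C_c^\infty(0,\infty)$ such that $A=\mathcal L\alpha$ and $B=\mathcal L\beta$ have the following properties.

* **(a)** $A(0)=1$, $A'(0)=-1$, $A''(0)>6$, and $B(w)=1-w+w^3-w^4+O(w^5)$.
* **(b)** $\Re B(s+i\tau)<A(s)$ for all real $(s,\tau)\ne(0,0)$.
* **(c)** $\alpha\ge0$, $\operatorname{supp}\beta\subset[y_1,y_2]$, and $\alpha$ is positive somewhere in each of $(0,y_1)$ and $(y_2,\infty)$.

The function $B_0(w)=1/(1+w+w^2)$ has the expansion in (a). It equals $\mathcal L\beta_0$ for an exponentially decaying $\beta_0$, and
$$1-\Re B_0(i\tau)=\frac{\tau^4}{1-\tau^2+\tau^4}\ge\min(\tau^4,1).$$
By density and a finite-dimensional correction, choose $\beta\in C_c^\infty(0,\infty)$ with the same moments of orders $0,\dots,4$ as $\beta_0$, and with $\int|\beta-\beta_0|(1+y^5)\,dy\le\frac12$. Then $|B(i\tau)-B_0(i\tau)|\le\frac12\min(|\tau|^5,1)$, so $\Re B(i\tau)<1$ for $\tau\ne0$. Fix $[y_1,y_2]\subset(0,\infty)$ containing its support.

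Let $M(s)=\sup_\tau\Re B(s+i\tau)$. Near the origin,
$$\Re B(s+i\tau)=1-s-3s\tau^2-\tau^4+o(s^2+\tau^4),$$
and
$$3s^2+3s\tau^2+\tau^4\ge\tau^4/4.\tag{11}$$
As $B$ tends to zero at infinity in vertical strips, there is $s_0\in(0,\frac18]$ with $M(s)\le1-s+4s^2$ for $|s|\le s_0$. By the maximum principle, $M(s)\le M(s_0)<1$ for $s\ge s_0$. Using also the support of $\beta$, we find $C,\gamma>0$ such that
$$M(s)\le1-s+Cs^2e^{y_2|s|}\quad(s\le0),\qquad M(s)\le e^{-\gamma s}\quad(s\ge s_0).$$

The function $A_\lambda(s)=(\lambda e^{-s/\lambda}+e^{-\lambda s})/(\lambda+1)$ is the Laplace transform of a two-point probability measure with mean $1$. It satisfies
$$A_\lambda(s)\ge1-s+\frac{e^{-\lambda s}-1+\lambda s}{\lambda+1},\qquad A_\lambda(s)\ge e^{-(1+s)/\lambda}.$$
Now $e^{-u}-1+u$ is at least $\frac12u^2e^{|u|/3}$ for $u\le0$, and at least $u^2/(2+u)$ for $u\ge0$. So for large $\lambda$ we have $A_\lambda(s)>M(s)$ for all $s\ne0$. We may also assume that $A_\lambda''(0)>6$, $1/\lambda<y_1$ and $\lambda>y_2$.

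Replace each atom by a narrow symmetric smooth bump of the same mass, and call the result $\alpha$. By Jensen's inequality $A\ge A_\lambda$ on $\mathbb R$, and (a)–(c) follow.

### Step 2: a ridge function with a flat second peak

Let $T$ be large, let $K\ge T^3$, and let $P$ be a complex polynomial of degree at most $4$. Put $\beta_P=(1+P(d/dy))\beta$, so that $\mathcal L\beta_P=(1+P)B$. Define
$$H=\mathcal L\big(\alpha+2\Re(e^{iTy}\beta_P)\big),\qquad Z(w)=2K\big(\sqrt{1+w/K}-1\big),\qquad\Psi=H\circ Z.$$
Then $\Psi$ is holomorphic off $(-\infty,-K]$, and $w=Z+Z^2/(4K)$.

All limits in this step are as $T\to\infty$, uniformly in $K\ge T^3$. We have $Z(w)-w\to0$ uniformly for $|w|\le2T$. By the Riemann–Lebesgue lemma,
$$\Psi(w)\to A(w),\qquad\Psi(iT+w)\to(1+P(w))B(w),$$
locally uniformly in $w$ and $P$.

Impose the condition
$$\Psi(iT+w)=\Psi(0)+\Psi'(0)w+w^3-w^4+O(w^5).\tag{12}$$
This is a system of ten real affine equations for the ten real coefficients of $P$. Its limit, $PB=O(w^5)$, is nonsingular with solution $P=0$. So for large $T$ it has a solution, and this solution tends to $0$. We use this $P$ from now on.

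Let $u(s,t)=\Psi(s)-\Re\Psi(s+it)$. By (12),
$$u(s,T+\tau)=\tfrac12\Psi''(0)s^2+3s\tau^2+\tau^4+O(|s|^3+s^2\tau^2+|\tau|^5),$$
with a uniform constant, and $\Psi''(0)\to A''(0)>6$. In view of (11), there is $\varepsilon\in(0,\frac12)$, independent of $T$ and $K$, such that
$$u(s,t)\ge0\quad\text{if }|s+it\mp iT|\le2\varepsilon,\tag{13}$$
$$u(0,t)\ge t^2\quad\text{and}\quad u(0,T+t)\le2t^4\qquad\text{if }|t|\le2\varepsilon.\tag{14}$$

We claim that, for large $T$,
$$U(s,t):=H(s)-\Re H(s+it)=\int_0^\infty e^{-sy}(1-\cos ty)\big[\alpha+2\Re(e^{iTy}\beta_P)\big]dy\ge0$$
whenever $s+it$ lies outside the two discs of radius $\varepsilon$ about $\pm iT$. By symmetry, assume $t\ge0$. We use the bound $\int_I(1-\cos ty)\,dy\ge c_I\min(t^2,1)$, valid with $c_I>0$ for every interval $I\subset(0,\infty)$ of positive length.

* By (c), there is $s_1$, independent of $T$ and $K$, such that the contribution of $\alpha$ dominates that of $\beta_P$ for $|s|\ge s_1$ and all $t$.
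* Let $|s|\le s_1$ and $t\le T/2$. The contribution of $\alpha$ is at least a positive constant times $\min(t^2,1)$. The rest is $o(1)\min(t^2,1)$, because $H-A$ and its second derivative tend to zero uniformly on this rectangle, and $\Re(H-A)(s+it)$ is even in $t$.
* Let $|s|\le s_1$ and $t\ge T/2$. Then $U(s,t)=A(s)-\Re B(s+i(t-T))+o(1)$ uniformly. Outside the disc, the main term is bounded below by a positive constant, by (b) and the decay of $B$.

This proves the claim. In particular $H$ is convex on $\mathbb R$. As it tends to $0$ at $+\infty$, it is nonincreasing.

Now let $w=s+it$ with $s>-K$, so that $\Re Z(w)\ge Z(s)$. If $Z(w)$ lies outside the two discs, then
$$\Re\Psi(w)\le H(\Re Z(w))\le H(Z(s))=\Psi(s).$$
Otherwise $w$ is within $2\varepsilon$ of $\pm iT$, and (13) applies. Thus $u(s,t)\ge0$ for all $s>-K$ and all $t$.

Fix such a $T$. Constants below are independent of $K$.

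### Step 3: passage to gamma ratios

On the slit plane we have $\Re Z\ge-2K$ and $1+|w|\le(1+|Z|)^2$. Four integrations by parts in the definition of $H$ therefore give $|\Psi(w)|\le e^{CK}(1+|w|)^{-2}$. Also $\Psi$ is continuous up to both sides of the slit. Put $x_0=K^4-1$. By Cauchy's formula,
$$\Theta(z):=e^K\,\Psi\Big(\frac{z-x_0}{K^3}\Big)=\int_1^\infty\frac{\mu(dv)}{z+v},$$
where $\mu$ is a real absolutely continuous measure with total variation $\|\mu\|\le e^{C'K}$.

Choose a finite sum $\tilde\mu=\sum_k\pm\mathbf 1_{[v_k,v_k+h_k]}\,dv$, with $v_k\ge1$ and $\sum h_k\le\|\mu\|$, such that
$$\Big|\int g\,d(\tilde\mu-\mu)\Big|\le1\qquad\text{whenever }|g|\le2\text{ and }|g'|\le10\text{ on }[1,\infty).\tag{15}$$
To obtain it, truncate the positive and negative parts of $\mu$ to a bounded interval and cut them into pieces of small mass and diameter. Then replace a piece of mass $h$ near $v$ by Lebesgue measure on $[v,v+h]$.

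Since
$$\exp\int_v^{v+h}\frac{dv'}{z+v'}=\frac{\Gamma(z+v+h+1)\,\Gamma(z+v)}{\Gamma(z+v+1)\,\Gamma(z+v+h)},$$
there are vectors $a,b\ge1$ with $\delta=0$ and $\Delta\le2e^{C'K}$ such that
$$\log W_0(z)=\log\frac{\Gamma(a+z)}{\Gamma(b+z)}=\int\frac{\tilde\mu(dv)}{z+v}.$$

For $z=x+it$ with $x,t>0$, apply (15) to $g(v)=2|z|^2(x+v)/|z+v|^4$. This gives
$$|\Im(\log W_0-\Theta)'(z)|\le t/|z|^2=\partial_t\omega(x,t).$$
Integrate in $t$ and include the factors $1/(z-k)$, $0\le k<n$. For $n\ge1$ and $x>n$ we obtain
$$\log\frac{W_n(x)}{|W_n(x+it)|}=\Theta(x)-\Re\Theta(x+it)+J,\qquad0\le J\le(n+1)\,\omega(x-n,t).\tag{16}$$
By Step 2, $W_1$ is ridge. As $\delta=0$, the index $0$ is not admissible, so $r=1$.

### Step 4: failure of positivity

Let $c_0=1/(64(T+1)^2)$ and $n=\lfloor c_0K^3\rfloor$, and suppose that $G_n\ge0$. By (1),
$$\varphi(t)=\big|W_n(x_0+iK^3t)/W_n(x_0)\big|^2$$
is then a characteristic function. The function $\chi(t)=\max(0,1-|t|/(2\varepsilon))$ has nonnegative Fourier transform. Parseval's formula therefore gives Wiener's classical inequality
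$$\int\varphi(T+t)\chi(t)\,dt\le\int\varphi(t)\chi(t)\,dt.\tag{17}$$

For large $K$ we have $x_0-n\ge K^4/2$ and $n+1\le2c_0K^3$, so (16) yields
$$\exp\big(-2e^Ku(0,t)-8c_0Kt^2\big)\le\varphi(t)\le\exp\big(-2e^Ku(0,t)\big).$$
By (14), the right side of (17) is at most $2e^{-K/2}$. Restricting to $|t|\le e^{-K/4}$ shows that the left side is at least $e^{-4}e^{-K/4}e^{-K/8}$. This is a contradiction for large $K$.

Hence $n_*>c_0K^3$, while $\log(2+\Delta)=O(K)$. Letting $K\to\infty$ proves Theorem 5. ∎

## 7. Functions of Bessel type

For $a\in\mathbb R^{p-1}$ and $b\in\mathbb R^p$, the theorem of Karp and López represents the remainder of ${}_{p-1}F_p$ by the kernel $\cos(2\sqrt{zt})$. The density is again $G_n$, now formed with $a'=(a+n,\frac12,1)$ and $b'=(b+n,n+1)$. Admissibility means $a'>0$ and $\sum_j(b'_j-a'_j)>0$.

The transform $W_n(z)=\int_0^1t^{z-n}G_n(t)\,dt$ satisfies
$$W_n(z+n)=\frac{\Gamma(a'+z)}{\Gamma(b'+z)},\qquad W_{n+1}(z)=\frac{W_n(z)}{(z-n)(z-n-\frac12)}.$$
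Define $\Delta$ using $a_p=\frac12$. Then (6) satisfies (H) with $\Lambda=1+2n+\Delta$, and (7) remains valid. So Theorem 1 holds with $1+2r+\Delta$ in place of $1+r+\Delta$. Likewise, if $(a',b')$ satisfies the hypotheses of Theorem 3, then $n_*\le n+1$.
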